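# A short proof of the spectral extremal theorem for graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai, Fang and Lin determined the unique graph of maximum spectral radius among the $n$-vertex graphs embeddable in a surface of Euler genus $\gamma$, for all sufficiently large $n$. We give a short, self-contained proof of their main theorems. The main new step is a rearrangement inequality for 3-edge-connected cubic graphs, which follows from Menger's theorem. The proof also shows that $n\ge 28800(\gamma+1)^{10}$ suffices.

## 1. Introduction

Let $\mathcal G(n,\gamma)$ be the class of simple $n$-vertex graphs that embed in a closed surface of Euler genus $\gamma$. Let $\operatorname{spex}(n,\gamma)$ be the largest adjacency spectral radius in this class, and call the graphs attaining it *extremal*. We write $\vee$ for the join.

Boots and Royle [2] and Cao and Vince [3] conjectured that $K_2\vee P_{n-2}$ is the unique extremal planar graph for $n\ge9$. Tait and Tobin [9] proved this for large $n$, and Liu, Ning and Wang [7] proved it in full. For general $\gamma$, Hong [6] showed that $\operatorname{spex}(n,\gamma)\le1+\sqrt{3n+6\gamma-8}$. Ellingham and Zha [4] obtained the bound $2+\sqrt{2n+8\gamma-6}$. Zhai, Fang and Lin [10] then determined the extremal graph for large $n$. To our knowledge, theirs is the only previous proof for $\gamma\ge1$.

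### The theorems

For $\gamma\ge1$ put $N=2\gamma+1$. Let $T_\gamma$ be the graph on $\{1,\dots,N\}$ with edges
$$\{2h-1,\,2h\}\quad(1\le h\le\gamma),\qquad \{i,\ \min(i+3,N)\}\quad(1\le i<N).$$
The vertices $1,2,3$ have degree two, and all others have degree three. Define a graph $B_\gamma$ with an ordered pair of *roots* as follows.

- $B_1=K_4$ and $B_2=K_5$, with any two vertices as roots.
- $B_3$ is the complete graph on $0,\dots,4$, with a new vertex $5$ joined to $2,3,4$ and a new vertex $6$ joined to $3,4$. The roots are $0,1$.
- $B_4$ is the complete graph on $0,\dots,5$, with a new vertex $6$ joined to $2,4$ and a new vertex $7$ joined to $3,5$. The roots are $0,1$.
- For $\gamma\ge5$, $B_\gamma$ is the join of a vertex $z$ with $T_\gamma$. The roots are $z,3$.

Let $B_\gamma(a,b)$ be obtained by attaching pendant paths of lengths $a$ and $b$ at the first and second root, respectively.

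These are the graphs $H_{0,\gamma}(a,b)$ of [10]. Indeed, $T_1$ is a triangle, and $T_\gamma$ arises from $T_{\gamma-1}$ by increasing all labels by $2$ and adding the path $4\,1\,2\,5$. This is the recursion that defines $R_{\gamma-1}$ in [10], with ordered triple $(3,1,2)$.

**Theorem 1.** *Let $\gamma\ge0$ and $n\ge28800(\gamma+1)^4$. Every extremal graph is obtained from $K_2\vee P_{n-2}$ by adding exactly $3\gamma$ edges, and so has the maximum number of edges in $\mathcal G(n,\gamma)$. If $\gamma\ge1$, then with $\rho_0=\frac32+\sqrt{2n-\frac{15}4}$,*
$$\rho_0+\frac{3\gamma-1}{n}<\operatorname{spex}(n,\gamma)<\rho_0+\frac{3\gamma-0.95}{n}.$$

**Theorem 2.** *Let $\gamma\ge1$ and $n\ge28800(\gamma+1)^{10}$. The unique extremal graph is $K_2\vee B_\gamma(a,b)$, where $a+b=n-2-|B_\gamma|$ and $a-b\in\{0,1\}$. Its Euler genus is exactly $\gamma$.*

For $\gamma=1$ and $\gamma=2$ this graph embeds in the projective plane and the torus, respectively. It is therefore also the unique extremal graph on those surfaces.

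### What is new

In [10], Theorem 1 is proved under the stronger assumption $n\ge50(300+180\gamma+24\gamma^2)^2$, and Theorem 2 is proved with no explicit threshold. Our main contribution is a simpler proof.

- One resolvent identity gives the number of edges, both bounds on $\operatorname{spex}$, and the comparisons needed later. It replaces the edge-switching surgery in [10, §5].
- One counting identity for faces removes most of the enumeration of partitions in [10, §§5–7].
- One rearrangement inequality identifies $T_\gamma$. It replaces the iterated triangle contractions and asymptotic expansions in [10, §7].
- One exchange balances the two pendant paths. It replaces the first-passage walk estimates of [10, Lemma 5.3].

We use no result of [10], but we keep several of its ideas. These are counting the faces that avoid the two dominating vertices, passing to a cubic graph with three Hamilton cycles, and the triangulations of the candidates, including the face lists for $\gamma=3,4$. Section 3 follows the strategy of [9], using two inequalities whose planar versions appear in [7, §§3–4]. Comparing joins through series of walk counts is due to Zhang [11]. Ordering vertices by an eigenvector and then rewiring is a familiar method; see [1, 5].

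## 2. Embedding the candidates

We use two standard facts [8].

**(A)** A graph with $k\ge3$ vertices embedded in a surface of Euler genus $\gamma$ has at most $3(k-2+\gamma)$ edges, and at most $2(k-2+\gamma)$ if it is bipartite. For $k\ge4$, the first bound is attained exactly by triangulations.

**(B)** Take a set of triangles in a connected graph with at least four vertices. It is the face set of a triangulation of a closed surface if and only if, for every vertex $w$, the edges opposite $w$ in these triangles form one cycle through all neighbours of $w$. This cycle is the *link* of $w$.

Applying (A) to $K_{3,t}$ shows that any three vertices of a graph in $\mathcal G(n,\gamma)$ have at most
$$\Delta:=2\gamma+2$$
common neighbours.

**Lemma 3.** *For $\gamma\ge1$ and $a,b\ge0$, the graph $K_2\vee B_\gamma(a,b)$ triangulates a surface of Euler genus $\gamma$.*

*Proof.* Write $K_2=uv$. It suffices to treat $a=b=0$, with each root forming a face with $uv$. The pendant paths are then grown by repeatedly inserting a vertex into a face on $uv$.

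For $\gamma=1,2$, use the classical triangulations of the projective plane by $K_6$ and of the torus by $K_7$.

For $\gamma=3,4$, take $uv0$, $uv1$ and the triangles listed below. Add the triangles joining $u$ to the edges of $P$ and $v$ to the edges of $P'$.

| | $\gamma=3$ | $\gamma=4$ |
|---|---|---|
| triangles | 013, 014, 023, 124, 234, 345 | 012, 013, 024, 035, 125, 145, 234, 345 |
| path $P$ | 1253640 | 13752640 |
| path $P'$ | 0254631 | 05732641 |
| resulting links of $0,1,2,\dots$ | 132vu4, 03vu24, 0341u5v, 10245u6v, 01235v6u, 34v2u, u3v4 | 42135vu, 30254vu, 51043v6u, 10542v7u, 02351v6u, 03412u7v, u2v4, u3v5 |

The links of $u$ and $v$ are $P$ and $P'$, closed up through $v$ and $u$ respectively. Thus (B) applies. The graphs have $9$ and $10$ vertices and $30$ and $36$ edges, so the surfaces have Euler genus $3$ and $4$.

For $\gamma\ge5$ we use the following property of every $T_\gamma$. It has Hamilton paths $P_1,P_2,P_3$ covering each edge exactly twice, where the ends of $P_i$ are $\{1,2,3\}\setminus\{i\}$. This is clear for $T_1$. Inductively, take such paths in $T_\gamma-\{1,2\}$. Extend the path with ends $4,5$ by the edges $41,52$, the path with ends $3,4$ by $41,12$, and the path with ends $3,5$ by $52,21$.

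Put $(z_1,z_2,z_3)=(u,v,z)$. Take the triangles joining $z_i$ to the edges of $P_i$, the triangle $z_1z_2z_3$, and the triangles $z_iz_jk$ for $\{i,j,k\}=\{1,2,3\}$. The links are as follows.

- The link of $z_i$ is $P_i$, closed up through $z_j$ and $z_k$.
- At a vertex of degree three in $T_\gamma$, the three paths use the three different pairs of edges. Its link is therefore a 6-cycle.
- At $i\in\{1,2,3\}$, the path $P_i$ uses both edges, while $P_j$ and $P_k$ use different ones. Its link is therefore a 5-cycle.

So (B) applies. There are $2\gamma+4$ vertices and $9\gamma+6$ edges, so the Euler genus is $\gamma$. ∎

## 3. Two dominating vertices

From now on, $n\ge28800(\gamma+1)^4$ and $G$ is extremal, with spectral radius $\rho$ and a nonnegative eigenvector $x$ for $\rho$. The Rayleigh principle gives the following switching rule.

**(S)** *If $G'\in\mathcal G(n,\gamma)$ has the same vertex set as $G$ and $x^{\mathsf T}A(G')x\ge x^{\mathsf T}A(G)x$, then equality holds and $A(G')x=\rho x$.*

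Comparison with the planar graph $K_2\vee\overline{K_{n-2}}$ gives $\rho(\rho-1)\ge2n-4$. Hence
$$\rho>\sqrt{2n}\ge240(\gamma+1)^2=60\Delta^2,\qquad \rho^2\ge2n+8\gamma.\tag{1}$$

**Lemma 4.** *We have $G=K_2\vee H$, where $H$ has a Hamilton path.*

*Proof.* Order the vertices so that $x_1\ge\dots\ge x_n$, and let $d_i$ be their degrees. Call the first two vertices $u$ and $v$. Normalise so that $x_1+x_2=2$, and put $\sigma=\sum_i x_i$.

Apply (A) to the edges inside $\{1,\dots,k\}$ and to the edges leaving this set. This gives
$$d_1+\dots+d_k\le6(k+\gamma)+2(n+\gamma)\le6k+\rho^2.$$
Also $d_1\le\rho^2/2$. Add all the eigenvalue equations and sum by parts, with $x_{n+1}=0$:
$$(\rho-6)\sigma=\sum_k(x_k-x_{k+1})\sum_{i\le k}(d_i-6)\le\frac{\rho^2}{2}(x_1-x_2)+\rho^2x_2=\rho^2.$$
Thus $\sigma\le\rho+7$. Since $(\rho+1)x_1\le\sigma$, we get $x_1<1.03$, and so $x_1x_2>0.99$. The first three vertices have at most $\Delta$ common neighbours, so
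$$\rho(x_1+x_2+x_3)\le2\sigma+\Delta x_3.$$
Therefore $x_3\le14/(\rho-\Delta)<15/\rho$.

*The vertices $u,v$ are adjacent.* They have a common neighbour $w$, because $\rho(x_1+x_2)>\sigma$. If $uv$ is missing, make $w$ an isolated vertex and draw $uv$ along the former path $uwv$. This increases $x^{\mathsf T}Ax$ by $2(x_1x_2-\rho x_w^2)>2(0.99-225/\rho)>0$, contrary to (S).

*Every other vertex is adjacent to both.* Suppose that the set $X$ of exceptions is nonempty. By (A), some $w\in X$ has at most $\gamma+5$ neighbours in $X$. It is also adjacent to at most $\Delta$ common neighbours of $u,v$, and to at most one of $u,v$. Hence
$$\rho x_w\le x_1+(3\gamma+7)x_3<2.$$
Delete the edges at $w$, and redraw $w$ beside the edge $uv$, joined to $u$ and $v$. This does not decrease $x^{\mathsf T}Ax$, but now $(Ax)_w=2\ne\rho x_w$, contrary to (S).

So $G=K_2\vee H$, and $x>0$. If two neighbours that are consecutive around $u$ were nonadjacent, we could join them in the surface, contrary to (S). Hence $G-u$ has a Hamilton cycle, and $H$ has a Hamilton path. ∎

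Since $(\rho+1)x_u=\sigma=(\rho+1)x_v$, we now have $x_u=x_v=1$.

## 4. A resolvent identity and the proof of Theorem 1

Call a graph $J$ *feasible* if it has a Hamilton path and $K_2\vee J\in\mathcal G(n,\gamma)$. Then $J$ has maximum degree at most $\Delta$. By (A), it consists of $P_{n-2}$ and $c(J)\le3\gamma$ further edges.

The graph $H$ is feasible. For $\gamma\ge1$, so is the graph $H^*=B_\gamma(a,b)$ of Theorem 2: in Lemma 3, the link of $u$ supplies a Hamilton path. Moreover, $c(H^*)=3\gamma$.

For feasible $J$ with adjacency matrix $A$, put
$$g=(A-2I)\mathbf 1,\qquad \Psi(J)=g^{\mathsf T}(\rho I-A)^{-1}g.$$
The entries of $g$ are $d_J(w)-2$. At most two are negative, and these equal $-1$. The positive entries are at most $2\gamma$ and sum to at most $6\gamma$. Hence
$$\|g\|^2\le12\gamma^2+2\le3\Delta^2,\qquad 0\le\Psi(J)\le\frac{3\Delta^2}{\rho-\Delta}<0.06.\tag{2}$$

**Lemma 5.** *For every feasible $J$,*
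$$2c(J)-2+\Psi(J)\le\tfrac12(\rho-2)\big[(\rho-1)(\rho-2)-2(n-2)\big],$$
*with equality for $J=H$.*

*Proof.* Put $\theta=\mathbf 1^{\mathsf T}(\rho I-A)^{-1}\mathbf 1$. Let $y$ equal $1$ at $u,v$ and $2(\rho I-A)^{-1}\mathbf 1$ on $J$. The vector $(A(K_2\vee J)-\rho I)y$ vanishes on $J$ and equals $1+2\theta-\rho$ at $u$ and $v$. By extremality, its inner product with $y$ is nonpositive. Thus $2\theta\le\rho-1$. For $J=H$ we have $y=x$, so equality holds.

Now substitute $A$ for $t$ in the identity
$$\frac{(\rho-2)^2}{\rho-t}=(\rho-2)+(t-2)+\frac{(t-2)^2}{\rho-t},$$
and sum all entries. Since $\mathbf 1^{\mathsf T}g=2c(J)-2$, we obtain
$$(\rho-2)^2\theta=(\rho-2)(n-2)+2c(J)-2+\Psi(J).$$
The lemma follows. ∎

*Proof of Theorem 1.* For $\gamma=0$ we have $c(H)=0$, as required. Let $\gamma\ge1$. Lemma 5 gives $2c(H)+\Psi(H)\ge6\gamma+\Psi(H^*)$. By (2),
$$c(H)=3\gamma,\qquad \Psi(H)\ge\Psi(H^*).\tag{3}$$
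Thus $G$ has $3(n-2+\gamma)$ edges, the maximum allowed by (A).

Put $\lambda=\sqrt{2n-15/4}$ and $\eta=\rho-\rho_0$. The equality in Lemma 5 reads
$$K\eta=3\gamma-1+\tfrac12\Psi(H),\qquad\text{where } K=\tfrac14(2\lambda+\eta)\big(\lambda+\eta-\tfrac12\big)>0.$$
So $\eta>0$, and hence $K>\frac14(2\lambda^2-\lambda)>n-\sqrt n$. This gives $\eta<\frac14$, which in turn gives $K<\lambda^2/2<n$. Since $\sqrt n>150\gamma$, we conclude that
$$3\gamma-1<n\eta<\frac{3\gamma-0.97}{1-n^{-1/2}}<3\gamma-0.95.\qquad∎$$

## 5. The faces that avoid $u$ and $v$

For the rest of the paper, $\gamma\ge1$ and $n\ge28800(\gamma+1)^{10}$. By (1), $\rho-\Delta>6\Delta^5$.

Consider two series $\sum_{j\ge0}\alpha_j\rho^{-j}$ with integer coefficients satisfying $|\alpha_j|\le3\Delta^{j+2}$. If they first differ at an index $j\le2$, then that coefficient decides which sum is larger. Indeed, the later terms change the difference by at most $\rho^{-j}\cdot6\Delta^{j+3}/(\rho-\Delta)<\rho^{-j}$.

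Put $\mu_j(J)=g^{\mathsf T}A^jg$. Apply this observation to
$$\Psi(J)=\sum_{j\ge0}\mu_j(J)\rho^{-j-1}\qquad\text{and}\qquad x_w=2\sum_{j\ge0}(A(H)^j\mathbf 1)_w\,\rho^{-j-1}.$$
With (2) and (3), it gives two comparison rules.

**(C1)** The triple $(\mu_0,\mu_1,\mu_2)$ of $H$ is lexicographically at least that of $H^*$.

**(C2)** For vertices $w,w'$ of $H$, we have $x_w<x_{w'}$ if $d_H(w)<d_H(w')$. The same holds if their degrees are equal and, in $H$, the neighbours of $w$ have smaller degree sum than those of $w'$.

By Theorem 1 and (A), $G$ triangulates a surface of Euler genus $\gamma$. Let $uvp$ and $uvq$ be the faces on $uv$. Call a face *inner* if it contains neither $u$ nor $v$. For $w\in V(H)$, let $f(w)$ be the number of inner faces at $w$.

Of the $d_H(w)+2$ faces at $w$, two contain $u$ and two contain $v$. One face contains both exactly when $w\in\{p,q\}$. Therefore
$$g=f-\chi,$$
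where $\chi$ is the indicator vector of $\{p,q\}$. In particular $\sum f=6\gamma$, so there are $k:=2\gamma$ inner faces. Also
$$\mu_0=\|f\|^2+2-2f(p)-2f(q).\tag{4}$$
If $f(p)=f(q)=0$, then $p,q$ are leaves of $H$, and hence the ends of its Hamilton path. With $A=A(H)$, we then have $\chi^{\mathsf T}A\chi=0$ and $\|A\chi\|^2=2$. Since $f\ge0$, it follows that
$$\mu_1\le f^{\mathsf T}Af,\qquad \mu_2\le\|Af\|^2+2.\tag{5}$$

The same definitions apply to $H^*$, for which we use starred symbols. There $f^*$ vanishes within distance two of the leaves. Hence $\mu_0(H^*)=\|f^*\|^2+2$, and both bounds in (5) are equalities. The degrees of $H^*$ give the following values.

| $\gamma$ | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|
| nonzero values of $f^*$ | 2,2,1,1 | 3,3,2,2,2 | 4,4,3,3,3,1 | 4,4,4,4,4,4 | $k,2,\dots,2,1,1$ |
| $M_\gamma:=\sum f^*(w)^2$ | 10 | 30 | 60 | 96 | $k^2+4k-2$ |

Let $S=\{w:f(w)>0\}$ and $s=|S|$. For $w\in S$, let $L(w)$ be the graph formed by the edges opposite $w$ in inner faces. It is a proper subgraph of the link of $w$, so it is a union of paths with $f(w)$ edges in total. Consequently,
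$$\text{each }w\in S\text{ has at least }f(w)+1\text{ neighbours in }S.\tag{6}$$
In particular $f\le s-2$, and so $3k\le s(s-2)$.

**Lemma 6.** *We have $\|f\|^2\le M_\gamma$. If equality holds and $\gamma=3$, then $s=6$. If equality holds and $\gamma\ge5$, then some vertex $z$ lies on every inner face and $L(z)$ is a single path.*

*Proof.* Let $\beta$ be the number of edges lying in exactly one inner face. Every $w\in S$ lies on at least two such edges, namely those joining it to the ends of the paths of $L(w)$. Hence $\beta\ge s$. Exactly $(3k-\beta)/2$ pairs of inner faces share an edge, so $\beta$ is even.

Let $D$ be the number of unordered pairs of disjoint inner faces. Summing over ordered pairs of inner faces gives
$$\|f\|^2=\sum_{F,F'}|F\cap F'|=3k+k(k-1)+(3k-\beta)-2D=k^2+5k-\beta-2D.\tag{7}$$

For $\gamma=1,2,3$, the inequality $3k\le s(s-2)$ gives $s\ge4,5,6$, and hence $\beta\ge4,6,6$. Now (7) gives the bounds $10,30,60$, and equality in the last forces $s=6$. For $\gamma=4$, either $s\ge7$ and $\beta\ge8$, or $s\le6$ and $f\le4$. Both alternatives give $\|f\|^2\le96$.

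Let $\gamma\ge5$, and suppose that $\|f\|^2\ge k^2+4k-2$, that is, $\beta+2D\le k+2$. Choose $z$ with $d=f(z)$ largest. Let $r=k-d$ be the number of inner faces avoiding $z$. Since $\beta\ge s\ge d+2$, we have
$$2D\le r.$$
An inner face avoiding $z$ meets every inner face at $z$ only if its three vertices cover all $d$ edges of $L(z)$.

*Case $d\ge7$.* No three vertices cover these edges, so $D\ge r$, and hence $r=0$. Now $L(z)$ has $k$ edges and at most $s-1\le\beta-1\le k+1$ vertices. It is therefore one path, and $\|f\|^2=M_\gamma$.

*Case $d=6$.* A cover by three vertices must consist of the second, fourth, … vertices of each path of $L(z)$, so there is at most one. Thus $D\ge r-1$ and $r\le2$. This contradicts $k\ge10$.

*Case $d\le5$.* Here
$$0\le\sum_{w\in S}f(w)(5-f(w))\le2+11k-k^2.$$
As $k$ is even, $k=10$ and the sum is at most $12$. The values $1,4$ contribute $4$ each, and the values $2,3$ contribute $6$ each. Since $\sum f=30$ and $s\ge7$, the values are five $5$'s together with either $4,1$ or $3,2$. By (6), each vertex of value $5$ is adjacent to all other vertices of $S$. The vertex of smallest value then has degree at least $5$ in $H$, although its degree is at most $f+2\le4$. This is a contradiction. ∎

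By (C1), (4) and Lemma 6, we have $\|f\|^2=M_\gamma$, $f(p)=f(q)=0$ and $\mu_0(H)=\mu_0(H^*)$. So (C1) and (5) give
$$f^{\mathsf T}Af\ge f^{*\mathsf T}A^*f^*,\quad\text{and if equality holds, then}\quad\|Af\|^2\ge\|A^*f^*\|^2.\tag{8}$$

Each $w\in S$ has degree $f(w)+2$ in $H$, so by (6) it has at most one neighbour in $H-S$. Every vertex of $H-S$ other than the leaves $p,q$ has degree two in $H$. Hence $H$ consists of $H[S]$, two pendant paths, and possibly some *ears*. An ear is a path of length at least two with its ends in $S$ and its interior outside $S$.

In the next two sections we prove that $H\cong B_\gamma(a,b)$ for some $a,b\ge1$.

## 6. The cases $\gamma\le4$

Let $W$ be the sum of $f(w)f(w')$ over unordered pairs of distinct nonadjacent vertices of $S$. Then
$$f^{\mathsf T}Af=(6\gamma)^2-M_\gamma-2W.$$
By (8), $W\le W^*$. Here $W^*=0$ for $\gamma=1,2,4$, and $W^*=6$ for $\gamma=3$.

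For $\gamma=1,2,4$, the set $S$ is therefore a clique. Thus $s-3\le f\le s-2$ on $S$, so $s(s-3)\le6\gamma\le s(s-2)$. This gives $s=4,5,6$, respectively. The number of edges of $H$ leaving $S$ is $6\gamma-s(s-3)=2,2,6$. For $\gamma=1,2$ there are no ears, and we are done. For $\gamma=4$ there are two ears, and $f=4$ on $S$.

For $\gamma=3$ we have $s=6$, $f\le4$, $\sum_S(f-3)=0$ and $\sum_S(f-3)^2=6$. So the values of $f$ are $4,4,4,2,2,2$ or $4,4,3,3,3,1$.

In the first case, each vertex of value $2$ has degree four and so has a non-neighbour in $S$. There are then at least two nonadjacent pairs, giving $W\ge8$, which is impossible.

In the second case, the vertex of value $1$ has at least two non-neighbours in $S$. Since $W\le6$, it has exactly two, both of value $3$, and all other pairs are adjacent. Thus $H[S]$ is $B_3$ with the vertex $6$ deleted. Four edges leave $S$, at vertices of values $4,4,3,3$, so there is one ear.

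For $\gamma=3,4$, we have shown that $H[S]$ with the weights $f$ is isomorphic to $H^*[S^*]$ with the weights $f^*$. By (8), $\|Af\|^2\ge\|A^*f^*\|^2$. Up to a term that depends only on this weighted graph, $\|Af\|^2$ equals
$$2\sum f(w)f(w'),$$
where the sum runs over the ears of length two and $w,w'$ are their ends. So for $\gamma=3$, the ear must have length two and join the two vertices of value $4$. For $\gamma=4$, both ears must have length two. In each case $H\cong B_\gamma(a,b)$.

## 7. The case $\gamma\ge5$

Take $z$ from Lemma 6, and put $R=H[S\setminus\{z\}]$. The graph $R$ has $N=2\gamma+1$ vertices, all adjacent to $z$, and $L(z)$ is a Hamilton path of $R$. The ends $w_1,w_2$ of this path have $f=1$ and degree three in $H$. The other vertices form a set $U$; they have $f=2$ and degree four in $H$.

### Step 1. There are no ears

Let $t$ and $t'$ count the edges to $H-S$ from $U$ and from $\{w_1,w_2\}$, respectively. Let $\varepsilon=1$ if $w_1w_2$ is an edge, and $\varepsilon=0$ otherwise. Then
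$$\tfrac12f^{\mathsf T}Af=8\gamma^2+2\sum_{w\in U}d_R(w)+\varepsilon=8\gamma^2+6|U|-2t+\varepsilon.$$
In $H^*$ we have $t=\varepsilon=1$. So (8) gives $2t-\varepsilon\le1$, that is, $t\le\varepsilon$.

Each $w_i$ is adjacent to $z$ and to its neighbour on $L(z)$, which lies in $U$. Hence $t'\le2-2\varepsilon$, and so $t+t'\le2$. But $t+t'=3|U|+4-2e(R)$ is odd, so it equals $1$.

Thus exactly one vertex $w_3$ of $R$ has a neighbour in $H-S$. There are no ears, and the pendant paths are attached at $z$ and $w_3$.

### Step 2. A 3-edge-connected cubic graph

The link of $u$, with $v$ deleted, is a Hamilton path of $H$. Inside $S$ it runs from $z$ through all of $R$ to $w_3$. Its edge from $z$ into $R$ lies in a face containing $u$, so it lies in at most one inner face. This edge is therefore $zw_1$ or $zw_2$.

The same holds for the link of $v$. The two paths use different edges $zw_i$, since each of these edges already lies in an inner face.

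Together with $L(z)$, this gives Hamilton paths of $R$ joining $w_1$ to $w_3$, $w_2$ to $w_3$, and $w_1$ to $w_2$. They lie in the links of the three vertices $u,v,z$, so no edge lies on all three. In particular $w_3\in U$. Hence $t=1$, and so $\varepsilon=1$.

Form a cubic graph $Q$ from $R$ by adding a vertex $0$ joined to $w_1,w_2,w_3$. The three paths extend to Hamilton cycles of $Q$ that cover each edge at most twice. Each cycle crosses every cut at least twice, so $Q$ is 3-edge-connected.

No $w\in U\setminus\{w_3\}$ is adjacent to both $w_1$ and $w_2$, since only two edges of $Q$ would then leave $\{0,w_1,w_2,w\}$. So in $H$, the neighbours of such a $w$ have degree sum at least $d_H(z)+11$. For $w_3$ this sum is at most $d_H(z)+10$. By (C2), we can number the vertices of $R$ so that $\{w_1,w_2\}=\{1,2\}$, $w_3=3$, and
$$x_1\le x_2<x_3<x_4\le\dots\le x_N.\tag{9}$$
This numbering replaces the one used in Section 3.

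### Step 3. Rearrangement

For a graph $Y$ on a subset of $\{0,\dots,N\}$ and for $i\le j$, let $\kappa_Y(i,j)=\kappa_Y(j,i)$ count the edges with one end at most $i$ and the other greater than $j$. Write $T=T_\gamma$.

**Lemma 7.** *Let $Q$ be a 3-edge-connected cubic graph on $\{0,\dots,N\}$ in which $0$ has neighbours $1,2,3$, and let $R=Q-0$. Then $\kappa_R(i,j)\ge\kappa_T(i,j)$ for $1\le i\le j<N$.*

*Proof.* By Menger's theorem, $Q$ has three edge-disjoint paths from $0$ to $N$. They are internally disjoint because $Q$ is cubic. Each path that avoids $\{i+1,\dots,j\}$ contains an edge counted by $\kappa_Q(i,j)$. Also $\kappa_Q(i,i)\equiv3(i+1)\pmod 2$. Therefore
$$\kappa_Q(i,j)\ge\begin{cases}4&\text{if }i=j\text{ is odd},\\ \max\{3-(j-i),\,0\}&\text{otherwise}.\end{cases}$$

Let $Q_0$ be $T$ with a vertex $0$ joined to $1,2,3$. It consists of the matching edges $\{2h-1,2h\}$ and three increasing paths from $0$ to $N$. The interiors of these paths are the residue classes modulo $3$ in $\{1,\dots,N-1\}$. An increasing path contributes one edge if it avoids $\{i+1,\dots,j\}$, and none otherwise. The matching contributes one edge if $i=j$ is odd, and none otherwise.

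So $Q_0$ attains all the lower bounds at once. The edges at $0$ are the same in $Q$ and $Q_0$, and deleting them proves the lemma. ∎

Put $\delta_i=x_{i+1}-x_i\ge0$. Expanding $(\delta_l+\dots+\delta_{m-1})^2$ for each edge $lm$ with $l<m$ gives
$$\sum_{lm\in E(Y)}(x_l-x_m)^2=\sum_{i,j=1}^{N-1}\kappa_Y(i,j)\,\delta_i\delta_j\qquad(Y=R,T).$$
Let $G'$ be obtained from $G$ by replacing the edges of $R$ with those of $T$. Then $G'$ has the form $K_2\vee B_\gamma(a,b)$, so it lies in $\mathcal G(n,\gamma)$ by Lemma 3. Every vertex has the same degree in $R$ and $T$, so
$$x^{\mathsf T}\big(A(G')-A(G)\big)x=\sum_{i,j=1}^{N-1}\big(\kappa_R(i,j)-\kappa_T(i,j)\big)\delta_i\delta_j\ge0.\tag{10}$$
By (S), equality holds and $A(G')x=\rho x$.

### Step 4. The equality case

We show that every $\delta_i$ is positive. For $i\ne3$, the eigenvalue equation in $G'$ is
$$(\rho+1)x_i=2+x_z+\sum_{j\in\Gamma(i)}x_j,$$
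where $\Gamma(i)$ is the closed neighbourhood of $i$ in $T$. For $4\le i\le N$, its elements in increasing order are
$$\begin{array}{ll}(i-3,\ i-1,\ i,\ \min(i+3,N))&\text{for even }i,\\ (i-3,\ i,\ i+1,\ \min(i+3,N))&\text{for odd }i<N,\\ (N-3,\ N-2,\ N-1,\ N)&\text{for }i=N.\end{array}$$
Each coordinate is nondecreasing in $i$. Also $\Gamma(1)=\{1,2,4\}$ and $\Gamma(2)=\{1,2,5\}$. Subtracting consecutive equations therefore gives
$$(\rho+1)\delta_4\ge\delta_3,\qquad(\rho+1)\delta_1=\delta_4,\qquad(\rho+1)\delta_i\ge\delta_{i-3}\quad(4\le i<N).$$
By (9), $\delta_2$ and $\delta_3$ are positive, and hence so are all the $\delta_i$.

Equality in (10) now forces $\kappa_R=\kappa_T$. These numbers determine the graph. Indeed, for $l<m$, the indicator of the edge $lm$ is
$$\kappa(l,m-1)-\kappa(l-1,m-1)-\kappa(l,m)+\kappa(l-1,m),$$
where terms with an argument $0$ or $N$ vanish. Thus $R=T$, and $H\cong B_\gamma(a,b)$.

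## 8. Balancing the pendant paths

We now know that $H\cong B_\gamma(a,b)$ for some $a,b\ge1$. Let $y_0y_1\dots y_a$ and $y'_0y'_1\dots y'_b$ be the pendant paths, starting at the first and second root.

**Lemma 8.** *If $x_{y_i}\ge x_{y'_j}$, then $a-i\ge b-j$. The same holds with the two paths interchanged.*

*Proof.* Take a counterexample with $i$ largest. Then $j<b$. Put $\xi=x_{y_{i+1}}$ if $i<a$, and $\xi=0$ if $i=a$. By the choice of $i$ and the positivity of $x$, we have $\xi<x_{y'_{j+1}}$.

Exchange the parts of the two paths beyond $y_i$ and $y'_j$. The new graph lies in $\mathcal G(n,\gamma)$ by Lemma 3. The form $x^{\mathsf T}Ax$ changes by
$$2(x_{y_i}-x_{y'_j})(x_{y'_{j+1}}-\xi)\ge0,$$
while $(Ax)_{y_i}$ strictly increases. This contradicts (S). ∎

*Proof of Theorem 2.* We may assume that $x_{y_0}\ge x_{y'_0}$. For $\gamma\ge5$ this follows from (C2), and for $\gamma\le4$ an automorphism of $B_\gamma$ exchanges the roots. Rule (C2) also gives $x_{y'_0}>x_{y_1}$. By Lemma 8, $a\ge b\ge a-1$.

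So every extremal graph is isomorphic to the stated graph. It has $3(n-2+\gamma)$ edges, so by (A) it embeds in no surface of smaller Euler genus. ∎
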